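\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage[all]{xy}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\CPM}{\mathrm{CPM}}
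\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Mirror Symmetry for Ribbon Graphs by Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sibilla, Treumann and Zaslow proved that the constructible plumbing model of a dualizable ribbon graph is equivalent to the dg category of perfect complexes on a chain or ring of orbifold projective lines. We give a short direct proof. Cutting a colimit into two halves turns a sheaf on a wheel into a pair of graded modules over polynomial rings. The two sides of the theorem are then a single limit, evaluated in two different orders.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

\subsection{Dualizable Graphs and Their Mirrors}

Kontsevich proposed in \cite{K} that the Fukaya category of a punctured surface should be assembled from local data on a ribbon graph to which the surface retracts. Sibilla, Treumann and Zaslow \cite{STZ} carried out such an assembly with constructible sheaves, obtaining a dg category $\CPM(X)$, the \emph{constructible plumbing model} of the graph $X$. A \emph{wheel} is a circle with spokes on its two sides, and $X$ is \emph{dualizable} if it consists of wheels joined by their spokes into a chain or a ring. The main theorem of \cite{STZ} is an equivalence
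$$\CPM(X)\cong \Perf(Y),$$
where $Y$ is the corresponding chain or ring of orbifold projective lines.

The original proof works with the irreducible components of $Y$. It moves the spokes of a wheel into a standard position with reflection functors \cite{BGP}, and then applies the coherent-constructible correspondence for toric stacks \cite{FLTZ}. The resulting equivalence has to be matched with the microlocal stalks. Finally, \'etale descent and a generation argument recover $\Perf(Y)$ from the normalization.

In this paper we pass from the graph straight to the affine charts that define $Y$. One formula handles every arrangement of the spokes, and the microlocal stalks can be read off from it. We use no reflection functors, no toric mirror theorem, no exceptional collections and no cohomology of line bundles. No result of \cite{STZ} is assumed; the textbook facts that we need are stated in Sections \ref{sec:notation} and \ref{sec:cpm}.

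\subsection{The Idea in an Example}

Take the wheel with one spoke on each side, both at the same point. A sheaf on it is a pair of maps $\alpha,\beta:F_0\to F_1$ of complexes, and its microlocal stalks are $\cone(\alpha)$ and $\cone(\beta)$. Unrolling the circle gives an infinite diagram
$$\cdots\xrightarrow{\ \alpha\ }F_1\xleftarrow{\ \beta\ }F_0\xrightarrow{\ \alpha\ }F_1\xleftarrow{\ \beta\ }F_0\xrightarrow{\ \alpha\ }F_1\xleftarrow{\ \beta\ }\cdots.$$
Cut it at one copy of $F_1$, keeping that copy in both halves. The colimits of the left and right halves are
$$M=\cone(\alpha-T\beta)\ \text{ over }\bC[T],\qquad M'=\cone(\beta-V\alpha)\ \text{ over }\bC[V],$$
where $T$ and $V$ translate to the left and to the right. Inverting $T$ or $V$ gives the colimit $N$ of the whole diagram. Mayer--Vietoris recovers the stalk at the cut as $F_1=M\times_N M'$. Setting $T=0$ or $V=0$ recovers the microlocal stalks.

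When two such wheels are joined by an edge, the fiber of $M'$ for one wheel is identified with the fiber of $M$ for the other. These two modules then form a perfect complex on the node $TV=0$. In general the situation is as follows:
\begin{itemize}
\item A sheaf on a wheel is a pair of modules which agree where the variables are invertible.
\item A perfect complex on a node is a pair of modules which agree where the variables vanish.
\item Both $\CPM(X)$ and $\Perf(Y)$ consist of strings of modules which agree alternately in these two ways.
\end{itemize}

Section \ref{sec:notation} fixes notation for diagrams, graded modules and the stacks $Y$. Section \ref{sec:cpm} recalls $\CPM$ and describes sheaves on a wheel as diagrams on a staircase. Section \ref{sec:hms} proves the three assertions above. Section \ref{sec:braid}, which is not needed for the theorem, considers other ways of joining the spokes.

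\subsection{Influences}

The two propositions of Section \ref{sec:hms} are known statements. Our contribution is the staircase proof of the first, and the route to the theorem that it opens. The following works are the closest to ours.
\begin{itemize}
\item \emph{Sibilla, Treumann and Zaslow} \cite{STZ} are the source of the theorem, of its definitions, and of the quiver description of sheaves on a wheel. See also \cite{Si}.
\item \emph{Beilinson} \cite{Be} and \emph{Bondal} \cite{Bo} found the equivalence of which Proposition \ref{prop:wheel} is a chart-by-chart form. Describing sheaves on a toric variety by filtrations goes back to \emph{Klyachko} \cite{Kl}.
\item \emph{Kuwagaki} \cite{Ku} and \emph{Pascaleff--Sibilla} \cite{PS} developed the principle that Zariski descent has a constructible mirror, and \emph{Bai--Hu} \cite{BH} express the affine charts as diagrams on posets. \emph{Efimov} \cite{E} analyzes sheaves on $\bR$ through those with singular support on one side of the zero section. Proposition \ref{prop:wheel} is an elementary instance of these ideas.
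\item \emph{Milnor} \cite[\S 2]{M} patched projective modules over a fiber product of rings, and \emph{Landsburg} \cite{La} treated complexes. Proposition \ref{prop:node} is a case of this patching in which one can write down the answer.
\item \emph{Lekili--Polishchuk} \cite{LP} proved the version of the theorem for Fukaya categories, for a larger class of nodes, using exceptional collections over Auslander orders. \emph{Gammage--Shende} \cite{GS} treat toric boundaries of any dimension, starting from Kuwagaki's theorem.
\end{itemize}

\section{Notation and conventions}
\label{sec:notation}

\subsection{Background on categories and diagrams}

The ground field is $\bC$. We treat triangulated dg categories as $\bC$-linear stable $\infty$-categories, so all limits and colimits are homotopical, and pushout squares are the same as pullback squares. An object of a fiber product of categories is a pair of objects with an isomorphism between their images. Its $\Hom$ complexes are the fiber products of the $\Hom$ complexes.

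A complex of vector spaces is \emph{finite} if its total cohomology is finite-dimensional. A complex of (graded) modules is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated (graded) projectives. We use the standard fact that an object $E$ of the derived category of modules is perfect if and only if it is \emph{compact}, meaning that $\Hom(E,-)$ preserves direct sums.

\begin{definition}
Let $P$ be a poset with an automorphism $\tau$. Let $P/\tau$ be the category with objects $P$ in which the morphisms $x\to y$ are the integers $r$ with $x\le\tau^r y$. We write $\cD(P)$ for the dg category of functors from $P/\tau$ to complexes of vector spaces. Its objects are \emph{periodic diagrams}: diagrams $F$ on $P$ with a natural identification $F(\tau x)\cong F(x)$.
\end{definition}

We need two facts about colimits.
\begin{enumerate}
\item If $f:P\to P'$ is monotone and commutes with $\tau$, then the pullback $f^*:\cD(P')\to\cD(P)$ has a left adjoint, given by
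$$(f_!F)(y)=\colim_{\{x\in P\,:\,f(x)\le y\}}F(x).$$
This is the formula for a left Kan extension \cite[\S 4.3.3]{HTT}, since the comma category of $P/\tau$ over $y$ is equivalent to the displayed poset.
\item (Mayer--Vietoris.) If $P$ is the union of two downward closed subsets $P_1$ and $P_2$, then $\colim_P F$ is the pushout of
$$\colim_{P_1}F\longleftarrow\colim_{P_1\cap P_2}F\longrightarrow\colim_{P_2}F.$$
This is \cite[Proposition 4.4.2.2]{HTT}, since every chain in $P$ lies in $P_1$ or in $P_2$.
\end{enumerate}

\subsection{Background on graded modules}

Fix $a\geq 1$, and give $T$ and $V$ the degrees $1$ and $-1$ in $\bZ/a$. We write
$$\cT_a,\qquad \cV_a,\qquad \cN_a,\qquad \cG_a$$
for the categories of perfect complexes of $\bZ/a$-graded modules over
$$\bC[T],\qquad \bC[V],\qquad \bC[T,V]/(TV),\qquad \bC$$
respectively, and we put $\cL=\Perf(\bC[z^{\pm1}])$. There are functors
$$\cG_a\xleftarrow{\ \gr\ }\cT_a\xrightarrow{\ \loc\ }\cL\xleftarrow{\ \loc\ }\cV_b\xrightarrow{\ \gr\ }\cG_b.$$
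Here $\gr$ is the derived fiber at the origin. The functor $\loc$ inverts the variable and takes the part of degree zero, with $z=T^a$ on the left and $z=V^{-b}$ on the right.

\begin{example}
\label{ex:rees}
Graded modules are periodic diagrams. Let $\bZ_a^+$ be the poset $(\bZ,\le)$ with $\tau(j)=j+a$, and let $\bZ_b^-$ be $(\bZ,\ge)$ with $\tau(k)=k+b$. Then $\cD(\bZ_a^+)$ is the derived category of $\bZ/a$-graded $\bC[T]$-modules $M$, with $T:M_{j-1}\to M_j$. Likewise $\cD(\bZ_b^-)$ is that of $\bZ/b$-graded $\bC[V]$-modules $M'$, with $V:M'_{k+1}\to M'_k$, and $\cD(\pt)$ is that of $\bC[z^{\pm1}]$-modules. In these terms $\loc$ is the colimit, that is, the functor $f_!$ for the map to a point, and
$$\gr_jM=\cone(M_{j-1}\to M_j),\qquad \gr_kM'=\cone(M'_{k+1}\to M'_k).$$
\end{example}

\subsection{Background on balloon chains and rings}

A $\bZ/a$-grading on a ring $S$ is an action of the group $\mu_a$ of roots of unity. Perfect complexes on $[\Spec S/\mu_a]$ are perfect complexes of graded $S$-modules.

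\begin{definition}
Let $a_1,\ldots,a_n$ be positive integers, with $n\ge2$. The \emph{balloon ring} $R(a_1,\ldots,a_n)$ is the union of the open charts
$$Y_i=\big[\Spec\big(\bC[T_i,V_i]/(T_iV_i)\big)/\mu_{a_i}\big],\qquad i\in\bZ/n.$$
The open sets $\{T_i\neq0\}\subset Y_i$ and $\{V_{i+1}\ne0\}\subset Y_{i+1}$ are copies of $\bC^*$, and are identified by $T_i^{a_i}=z=V_{i+1}^{-a_{i+1}}$. The \emph{balloon chain} $C(a_1,\ldots,a_n)$ is obtained by deleting the variables $V_1$ and $T_n$, so that the end charts are smooth and the last gluing is omitted.
\end{definition}

Let $Y$ be either of these stacks. Perfect complexes satisfy Zariski descent and the charts have no triple overlaps, so there is an equalizer diagram
\begin{equation}
\label{eq:B}
\Perf(Y)\longrightarrow\prod_i\Perf(Y_i)\rightrightarrows\prod\cL,
\end{equation}
with one factor $\cL$ for each gluing. We have $\Perf(Y_i)=\cN_{a_i}$, except at the ends of a chain, where we have $\cT_{a_1}$ and $\cV_{a_n}$. Each functor to $\cL$ is restriction to a branch followed by $\loc$.

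\section{CPM of dualizable ribbon graphs}
\label{sec:cpm}

\subsection{Sheaves on a wheel}

A \emph{sheaf} on the oriented circle $S^1=\bR/\bZ$ will be a complex of sheaves of vector spaces which has finite stalks and is cohomologically locally constant outside a finite set. At each point $s$ it has generization maps $F_{s-}\leftarrow F_s\to F_{s+}$ to the nearby stalks on the left and right. Its \emph{microlocal stalks} on the upward and downward rays of $T^*_sS^1$ are
$$\mu_s^{\uparrow}F=\cone(F_s\to F_{s-}),\qquad \mu_s^{\downarrow}F=\cone(F_s\to F_{s+}).$$

\begin{definition}
A \emph{wheel of type $(a,b)$}, for $a,b\ge1$, is a subset $\Lambda\subset T^*S^1$ consisting of the zero section, $a$ downward rays and $b$ upward rays. The rays are its \emph{spokes}. The dg category $\Sh(S^1;\Lambda)$ consists of the sheaves whose microlocal stalks vanish on all other rays.
\end{definition}

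Label the downward spokes by $\bZ/a$ and the upward spokes by $\bZ/b$, in the cyclic order given by the orientation and with any starting points. On the universal cover $\bR$ these lift to increasing labelings by $\bZ$. Send $x\in\bR$ to the pair $(j,k)$, where $j$ labels the last downward spoke strictly to the left of $x$, and $k$ labels the first upward spoke strictly to the right of $x$.

The image of this map is a lattice path $\Sigma\subset\bZ^2$ with steps $(1,0)$ and $(0,1)$, which we call the \emph{staircase}. It is preserved by $\tau(j,k)=(j+a,k+b)$. We order it as a subset of $\bZ_a^+\times\bZ_b^-$:
$$(j',k')\le(j,k)\quad\Longleftrightarrow\quad j'\le j\ \text{ and }\ k'\ge k.$$
Comparable points of $\Sigma$ share a row or a column. So the order is freely generated by one arrow $(j-1,k)\to(j,k)$ for each downward spoke $j$, and one arrow $(j,k+1)\to(j,k)$ for each upward spoke $k$. For instance, a staircase of type $(2,1)$ is
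$$\cdots\to(0,0)\leftarrow(0,1)\to(1,1)\to(2,1)\leftarrow(2,2)\to\cdots.$$

\begin{lemma}
\label{lem:stair}
$\Sh(S^1;\Lambda)$ is equivalent to the category of compact objects of $\cD(\Sigma)$. The microlocal stalk on a spoke is the cone of the corresponding arrow.
\end{lemma}

\begin{proof}
Triangulate the circle so that every spoke stands at a vertex. A sheaf which is locally constant on the open edges is the same thing as the diagram of its stalks and generization maps \cite[\S 8.1]{KS}. It lies in $\Sh(S^1;\Lambda)$ exactly when the arrows not belonging to spokes are invertible. Contracting those arrows leaves a quiver $Q$, the quotient of the staircase by $\tau$. Thus $\Sh(S^1;\Lambda)$ consists of the objects with finite values in $\cD(\Sigma)$, the derived category of representations of $Q$. Since $a,b\ge1$, the quiver has no oriented cycle. Its path algebra is therefore finite-dimensional and hereditary, and the objects with finite values are the perfect ones.
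\end{proof}

\subsection{Joining wheels}

\begin{definition}
\label{def:dual}
A \emph{dualizable ribbon graph} $X$ with indices $(a_1,\ldots,a_n)$ is a union of wheels $\Lambda_i$ of type $(a_i,a_{i+1})$, in which the upward spokes of $\Lambda_{i-1}$ are joined to the downward spokes of $\Lambda_i$ by a bijection preserving cyclic order. The edges so formed are \emph{chords}. Either $1\le i\le n-1$, and the outermost spokes remain as noncompact edges, or $i\in\bZ/n$. We say accordingly that the \emph{base} of $X$ is a path or a cycle.
\end{definition}

\begin{remark}
\label{rem:def}
The definition in the 2011 preprint of \cite{STZ} mentions only the base. The decomposition into wheels appears there in the proof of the theorem, and the condition on cyclic orders is made explicit in \cite[\S 3.2]{Si}. Example \ref{ex:braid} shows that the theorem is false without it.
\end{remark}

The plumbing model is the category of global sections of a sheaf of dg categories on $X$. Its sections over a wheel are $\Sh(S^1;\Lambda_i)$, its sections over a chord are finite complexes, and restriction from a wheel to a chord is the microlocal stalk. Label each family of $a_i$ chords by $\bZ/a_i$ in cyclic order; by Definition \ref{def:dual} the same labels serve at both ends. Then $\CPM(X)$ is the equalizer
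\begin{equation}
\label{eq:A}
\CPM(X)\longrightarrow\prod_i\Sh(S^1;\Lambda_i)\rightrightarrows\prod\cG_{a_i},
\end{equation}
with one factor $\cG_{a_i}$ for each family of chords. The two arrows take microlocal stalks at the two ends of the chords.

\begin{remark}
In \cite{STZ} the sheaf of categories is introduced through the Verdier quotients of \cite[\S 6.1]{KS}. Here is why its stalks along a spoke, say the upward one at $s$, are as just described. Near $s$ there are natural maps
$$F\longleftarrow\Gamma_{[s,\infty)}F\longrightarrow(\mu^\uparrow_sF[-1])_{\{s\}},$$
the last term being a skyscraper. Their cones are constant sheaves on $(-\infty,s]$ and on $(s,\infty)$, extended by zero, and are killed by $\mu_s^\uparrow$. So $\mu_s^\uparrow$ and the shifted skyscraper functor are inverse equivalences between the quotient by the kernel of $\mu_s^\uparrow$ and finite complexes.
\end{remark}

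\section{Wheels, Nodes, and HMS}
\label{sec:hms}

We show that a wheel is a fiber product over $\cL$, and that a node is a fiber product over $\cG_a$. The theorem follows by comparing \eqref{eq:A} with \eqref{eq:B}.

\subsection{Cutting a wheel in half}

\begin{proposition}
\label{prop:wheel}
For every labeled wheel $\Lambda$ of type $(a,b)$ there is an equivalence
$$\Sh(S^1;\Lambda)\cong\cT_a\times_{\cL}\cV_b,\qquad F\mapsto(M,M'),$$
under which the microlocal stalks on the downward spoke $j$ and the upward spoke $k$ are the functors $\gr_jM$ and $\gr_kM'$.
\end{proposition}

\begin{proof}
Put $\cB=\cD(\bZ_a^+)\times_{\cD(\pt)}\cD(\bZ_b^-)$. By Example \ref{ex:rees}, an object of $\cB$ is a pair of complexes of graded modules $(M,M')$ with a common colimit $N$. Let $p:\Sigma\to\bZ_a^+$ and $q:\Sigma\to\bZ_b^-$ be the projections. Both $p_!F$ and $q_!F$ have colimit $\colim_\Sigma F$, so we have a functor
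$$\Phi:\cD(\Sigma)\to\cB,\qquad \Phi F=(p_!F,\,q_!F).$$
Since $\Hom$ complexes in $\cB$ are fiber products, $\Phi$ has the right adjoint
$$\Psi(M,M')(j,k)=M_j\times_NM'_k.$$
Taking cones along the arrows of $\Sigma$ gives natural isomorphisms
\begin{equation}
\label{eq:cones}
\begin{aligned}
\cone\big(M_{j-1}\times_NM'_k\to M_j\times_NM'_k\big)&\cong\gr_jM,\\
\cone\big(M_j\times_NM'_{k+1}\to M_j\times_NM'_k\big)&\cong\gr_kM'.
\end{aligned}
\end{equation}

\emph{The unit is an isomorphism.} Fix $(j,k)\in\Sigma$. The subsets $\{j'\le j\}$ and $\{k'\ge k\}$ of $\Sigma$ are downward closed. They cover $\Sigma$, because the first contains the part of the path before $(j,k)$ and the second contains the part after it. Their intersection has greatest element $(j,k)$. By Mayer--Vietoris the square
$$\xymatrix{
F(j,k)\ar[r]\ar[d] & (q_!F)_k\ar[d]\\
(p_!F)_j\ar[r] & \colim_\Sigma F}$$
is a pushout, hence a pullback. This says that $F\to\Psi\Phi F$ is an isomorphism.

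\emph{The counit is an isomorphism.} By the triangle identity, $\Psi$ kills the cone of the counit. So it suffices to show that $\Psi(M,M')=0$ forces $(M,M')=0$. In that case \eqref{eq:cones} shows that all transition maps of $M$ and $M'$ are invertible. Hence $M_j\cong N\cong M'_k$ for all $j$ and $k$, and $N\cong M_j\times_NM'_k=0$.

\emph{Finiteness.} We now know that $\Phi$ is an equivalence. If $F$ is compact, then so are $p_!F$ and $q_!F$, because $p^*$ and $q^*$ preserve direct sums. Conversely, if $M$ and $M'$ are perfect, then so is $N$. Then $\Hom_\cB((M,M'),-)$ is a fiber product of three functors preserving direct sums, so $(M,M')$ is compact. Thus $\Phi$ carries the compact objects onto $\cT_a\times_\cL\cV_b$. Lemma \ref{lem:stair} and \eqref{eq:cones} finish the proof.
\end{proof}

\subsection{Joining two halves at a node}

\begin{proposition}
\label{prop:node}
Restriction to the two branches is an equivalence
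$$\cN_a\cong\cT_a\times_{\cG_a}\cV_a.$$
\end{proposition}

\begin{proof}
Put $A=\bC[T,V]/(TV)$. For $E,E'\in\cN_a$, apply $\Hom(E,E'\otimes_A-)$ to the exact sequence
$$0\to A\to\bC[T]\oplus\bC[V]\to\bC\to0.$$
This exhibits $\Hom(E,E')$ as the $\Hom$ complex in the fiber product, so the functor is fully faithful.

Now take an object $(M,M',\varphi:\gr M\cong\gr M')$ of the fiber product. The monic generator of a homogeneous ideal of $\bC[T]$ is homogeneous. So the usual induction on rank shows that finitely generated graded projective modules over $\bC[T]$, and likewise over $\bC[V]$, have homogeneous bases. We may therefore write
$$M=\big(\bC[T]\otimes W,\ d(T)\big),\qquad M'=\big(\bC[V]\otimes W',\ d'(V)\big),$$
where $W$ and $W'$ are finite-dimensional and graded by $\bZ\times\bZ/a$.

Split the fibers as $(W,d(0))=H\oplus K$ and $(W',d'(0))=H\oplus K'$, where $K$ and $K'$ are contractible and the two copies of the cohomology $H$ are identified by $\varphi$. Add the contractible complex $\bC[T]\otimes K'$ to $M$, and $\bC[V]\otimes K$ to $M'$. Now $W=W'$ and $d(0)=d'(0)$. Also $\varphi$ is homotopic to the identity, since it is the identity on cohomology. The operator
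$$d(T)+d'(V)-d(0)\quad\text{on}\quad A\otimes W$$
reduces to $d(T)$ modulo $V$ and to $d'(V)$ modulo $T$. Its square is zero because $A$ embeds in $\bC[T]\times\bC[V]$. It defines an object of $\cN_a$ with image $(M,M',\varphi)$.
\end{proof}

\subsection{One limit in two orders}

\begin{theorem}[HMS, \cite{STZ}]
\label{thm:hms}
For a dualizable ribbon graph $X$ with indices $(a_1,\ldots,a_n)$, there is an equivalence of dg categories
\begin{enumerate}
\item $\CPM(X)\cong\Perf(C(a_1,\ldots,a_n))$ when the base is a path;
\item $\CPM(X)\cong\Perf(R(a_1,\ldots,a_n))$ when the base is a cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the limit of the diagram
$$\cdots\cV_{a_i}\xrightarrow{\gr}\cG_{a_i}\xleftarrow{\gr}\cT_{a_i}\xrightarrow{\loc}\cL\xleftarrow{\loc}\cV_{a_{i+1}}\xrightarrow{\gr}\cG_{a_{i+1}}\xleftarrow{\gr}\cT_{a_{i+1}}\cdots.$$
In case (1) the diagram begins with $\cT_{a_1}$ and ends with $\cV_{a_n}$. In case (2) it closes up, with $i\in\bZ/n$. Since limits commute, we may form the fiber products over the $\cL$'s and over the $\cG$'s in either order.

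Take those over the $\cL$'s first. By Proposition \ref{prop:wheel} they are the categories $\Sh(S^1;\Lambda_i)$, and the remaining arrows are the microlocal stalks. By \eqref{eq:A} the limit is $\CPM(X)$.

Take those over the $\cG$'s first. By Proposition \ref{prop:node} we are left with the categories $\Perf(Y_i)$, and the remaining arrows are the restrictions to the overlaps. By \eqref{eq:B} the limit is $\Perf(Y)$, where $Y$ is the chain in case (1) and the ring in case (2).
\end{proof}

\section{Braided chords}
\label{sec:braid}

The cyclic orders in Definition \ref{def:dual} served only to give $T$ and $V$ opposite degrees. Suppose instead that the upward spoke $k$ of $\Lambda_{i-1}$ is joined to the downward spoke $u_ik$ of $\Lambda_i$, for a unit $u_i\in\bZ/a_i$. The resulting graph $X'$ still has a plumbing model, given by the analogue of \eqref{eq:A}. Let $Y'$ be the chain or ring in which $V_i$ has degree $-u_i$ at the $i$th node. These are the curves studied in \cite{LP}.

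\begin{proposition}
\label{prop:braid}
There is an equivalence $\CPM(X')\cong\Perf(Y')$.
\end{proposition}

\begin{proof}
Multiply all degrees in $\cV_{a_i}$ by $u_i$. This leaves $\loc$ unchanged and makes the gluing along the chords preserve degrees. The proof of Proposition \ref{prop:node} does not depend on the degree of $V$, so the proof of Theorem \ref{thm:hms} applies.
\end{proof}

\begin{example}
\label{ex:braid}
Take a cycle with indices $(3,1,1)$ and $u_1=-1$, so that three chords are joined in reverse order. We claim that $\CPM(X')$ is not equivalent to $\Perf(R(3,1,1))$.

Let $E$ be a perfect complex on $R(3,1,1)$ or on $Y'$, of rank $r$ and total degree $d$. Let $e_0,e_1,e_2$ be the Euler characteristics of the graded pieces of its fiber at the orbifold node, so that $r=e_0+e_1+e_2$. Riemann--Roch on the three components, together with the exact sequence of the normalization, gives
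$$\chi(E)=(3r+d-\delta)-(2r+e_0).$$
The orbifold correction $\delta$ is $e_1+e_2$ on $R(3,1,1)$, and is $(4e_1+2e_2)/3$ on $Y'$.

On $R(3,1,1)$ we get $\chi(E)=d$. The Euler form $\chi(E^\vee\otimes E')$ then depends only on ranks and degrees, and has rank at most $2$. On $Y'$ we get $\chi(E)=d+(e_2-e_1)/3$. Let $L$ be a line bundle on $Y'$ with $e_1=1$, and let $y$ be a smooth point. The Euler form on $\cO,L,L^2,\cO_y$ is skew, with Pfaffian $2\chi(L)-\chi(L^2)=-1$, so it has rank $4$. The claim follows from Proposition \ref{prop:braid}.
\end{example}

\end{document}
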